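\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\renewcommand{\proofname}{\indent Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vo}{\mathbf{0}}

\begin{document}

\title{\textbf{The Number and Structure of Translation Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A translation order on a grid in $\Z^d$ is a total order whose comparisons are preserved by translation. Beluhov proved that all such orders come from linear functions when $d \le 3$, and asked about their structure in higher dimensions. We show that a grid with all sides at least $3$ and longest side $n$ has $n^{\Theta(2^d)}$ translation orders, uniformly in $n$ and $d \ge 3$. Each of them is described by one linear function and a list of thresholds whose length depends only on $d$. Each of them also becomes linear once the grid is scaled down by a factor of order $\sqrt{d}$, and this order of magnitude is best possible for every grid. It follows that $\frac{1}{2}\log_2 d + O(1)$ auxiliary coin tosses are necessary and sufficient for de Finetti's axioms to force a probability measure on $d$ atoms.
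\end{abstract}

\section{Introduction} \label{intro}

Consider a finite set $S$ of integer points in $d$ dimensions. A strict total order $\prec$ on $S$ is a \emph{translation order} if the offset $\vb - \va$ determines whether $\va \prec \vb$. It is \emph{weighted} if some linear function $f$ satisfies $f(\va) < f(\vb)$ whenever $\va \prec \vb$. We write $T(S)$ for the number of translation orders on $S$.

These orders go by several names. On the Boolean hypercube $\{0, 1\}^d$ they are, up to reflections, the strict comparative probability orders of de Finetti. Kraft, Pratt, and Seidenberg \cite{KPS} found unweighted ones for all $d \ge 5$. On a discrete simplex they are the rankings of multisets studied by Sertel and Slinko \cite{SS}, and they can be unweighted when $d \ge 3$. On the infinite set $\mathbb{N}^d$ they include the term orders of computer algebra, and Robbiano's classification \cite{R} shows that all of their finite restrictions are weighted. Slinko \cite{Sl} surveys the subject.

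Our main concern is with \emph{grids}, the products of $d$ finite integer intervals. The \emph{sides} of a grid are the sizes of these intervals, and we always take them to be at least $2$. Beluhov \cite{B} proved that every translation order on a three-dimensional grid is weighted. (The planar case, conjectured by Bhattacharya and proved by Ren and Huang, is reviewed in the same paper.) Beluhov also exhibited unweighted orders in four dimensions, and asked what structure such orders have in general and whether they can always be described simply.

A first measure of their complexity is their number. For the hypercube, the counting problem goes back to Fine and Gill \cite{FG}, and it was taken up again by Maclagan \cite{M}. For larger grids in four or more dimensions, we know of no earlier result which even bounds $T(S)$ by a polynomial in the sides. We determine $\log T(S)$ up to an absolute constant factor.

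\begin{theorem} \label{count}
There is an absolute constant $C$ with the following property. Let $d \ge 3$, and let $S$ be a $d$-dimensional grid with all sides at least $3$ and longest side $n$. Then
\[(2n)^{2^{d - 3}} \le T(S) \le n^{C \cdot 2^d}.\]
The upper bound holds for all grids.
\end{theorem}

At most $(2n)^{d^2}$ of these orders are weighted. So, for each $d \ge 10$, almost all translation orders on such a grid are unweighted as $n$ tends to infinity.

The proof starts from the fact that a translation order is linear on all offsets which are short compared with the grid. To say how short, let $P$ be a $d$-dimensional polytope with integer vertices which contains the origin, and let $S = P \cap \Z^d$. We call such a set $S$ \emph{convex}, and for a positive integer $m$ we write $S_m = mP \cap \Z^d$. The \emph{dilation number} $\mu(S)$ is the least $m$ such that every translation order on $S_m$ restricts to a weighted order on $S$. (We translate grids so that they contain the origin.) Thus Beluhov's theorem says that $\mu(S) = 1$ for three-dimensional grids. Here is what becomes of it in general.

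\begin{theorem} \label{dil}
Every $d$-dimensional grid $S$ satisfies $\sqrt{d}/6 < \mu(S) \le 15\sqrt{d}$.
\end{theorem}

One consequence is that simple descriptions do always exist.

\begin{theorem} \label{desc}
Let $S$ be a $d$-dimensional grid. Then its set of offsets can be partitioned into at most $(30\sqrt{d})^d$ boxes so that the following holds. For each translation order $\prec$ on $S$, there are a linear function $f$ and a real threshold $\theta_B$ for each box $B$ such that, whenever $\vb - \va \in B$,
\[\va \prec \vb \iff f(\vb - \va) > \theta_B.\]
\end{theorem}

Another consequence concerns probability. Let $\Omega$ be a set of $d$ atoms. A \emph{comparative probability order} on $\Omega$ is a total preorder $\preceq$ on its subsets such that $\varnothing \prec \Omega$, $\varnothing \preceq A$ for all $A$, and $A \preceq B \Leftrightarrow A \cup X \preceq B \cup X$ whenever $X$ is disjoint from $A \cup B$. It is \emph{representable} if it is the ranking by some probability measure. It is a classical idea to force representability by embedding the order into arbitrarily rich ones; see \cite{KPS} and \cite{KF}. We find how much enrichment is needed.

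Write $[m] = \{1, 2, \ldots, m\}$. We say that $\preceq$ \emph{admits an $m$-sided die} if there is a comparative probability order on $\Omega \times [m]$ which ranks the sets $A \times [m]$ as $\preceq$ ranks the sets $A$, and in which the atoms $(\omega, 1)$, $\ldots$, $(\omega, m)$ are tied for each $\omega \in \Omega$.

\begin{theorem} \label{die}
If $m \ge 15\sqrt{d}$, then a comparative probability order on $d$ atoms is representable if and only if it admits an $m$-sided die. If $1 \le m \le \sqrt{d}/6$, then some nonrepresentable one admits an $m$-sided die.
\end{theorem}

If the die is made out of fair coins, the critical number of coins is therefore $\frac{1}{2}\log_2 d + O(1)$.

Beyond grids, the worst case of the dilation number is linear in the dimension.

\begin{theorem} \label{conv}
Every convex $S \subseteq \Z^d$ satisfies $\mu(S) \le 3d + 4$. For an absolute constant $c > 0$ and all $k \ge 2$, the discrete simplex $S = \{\vx \in \Z^d \mid x_i \ge 0,\ x_1 + \cdots + x_d \le k\}$ satisfies $\mu(S) \ge cd$.
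\end{theorem}

This is a finite form of Robbiano's theorem. An order on the monomials of degree at most $(3d + 4)k$ in $d$ variables which respects multiplication is given by weights up to degree $k$, and the factor $3d + 4$ cannot be replaced with $o(d)$.

Lastly, sides of size $2$ cannot be allowed in the lower bound of Theorem \ref{count}. Let $H$ be the binary entropy function, let $\lambda = 0.227\ldots$ be the solution of $H(\lambda) = 1 - \lambda$ with $\lambda < 1/2$, and let $\alpha = 2^{1 - \lambda} < 1.71$.

\begin{theorem} \label{bool}
For the Boolean hypercube, $\log T(\{0, 1\}^d) = O(d^2\alpha^d)$.
\end{theorem}

Section \ref{init} fixes the notation. Theorems \ref{dil}--\ref{conv} are proved in Sections \ref{dili} and \ref{dilii}, Theorem \ref{count} in Sections \ref{ci}--\ref{ciii}, and Theorem \ref{bool} in Section \ref{cube}. Section \ref{further} lists some open questions.

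\section{Initial Observations} \label{init}

All implied constants are absolute, and all linear functions are homogeneous. We write $[a; b]$ for an integer interval and $\ve_1$, $\ve_2$, $\ldots$ for the standard basis vectors.

Because of Theorem \ref{die}, we must sometimes permit ties. A \emph{weak translation order} on $S$ is a total preorder $\preceq$ in which $\vb - \va$ determines whether $\va \preceq \vb$. As in \cite{B}, we record it by colouring the set of offsets $D = S - S$. The point $\vb - \va$ is black if $\va \prec \vb$, white if $\vb \prec \va$, and grey if $\va$ and $\vb$ are tied.

Let $X$ be any set of integer points symmetric across the origin. We call a colouring of $X$ \emph{consistent} if it obeys two rules. The \emph{antisymmetry} rule is that negation swaps black with white and preserves grey. The \emph{addition} rule applies when $\vu$, $\vv$, $\vu + \vv$ all lie in $X$ and neither of $\vu$, $\vv$ is white. It says that $\vu + \vv$ is not white, and that it is black if one of $\vu$, $\vv$ is. By antisymmetry, the same holds with black and white exchanged. A colouring is \emph{strict} if the origin is its only grey point.

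The next lemma is from \cite[Section 2]{B}, apart from the ties.

\begin{lemma} \label{colour}
The weak translation orders on a grid correspond bijectively to the consistent colourings of $D$. The translation orders correspond to the strict consistent colourings.
\end{lemma}

\begin{proof}
Suppose that $\vu$, $\vv$, $\vu + \vv$ lie in $D$. In each coordinate, the spread of the three points $\vo$, $\vu$, $\vu + \vv$ is attained by two of them. So a translate of this triple fits inside the grid, and the addition rule follows from transitivity. Conversely, given a consistent colouring, we obtain the order by declaring $\va \preceq \vb$ when $\vb - \va$ is not white.
\end{proof}

In particular, for a grid, if $\vu$ is an integer point and a positive integer multiple of $\vu$ lies in $D$, then this multiple has the same colour as $\vu$.

A colouring is \emph{linear} on a set $Y$ if some linear function is positive on the black points of $Y$, zero on the grey ones, and negative on the white ones. An order on $S$ is weighted exactly when its colouring is linear on $S - S$. We use the standard cancellation criterion, which goes back to \cite{KPS}.

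\begin{lemma} \label{cancel}
Let $Y$ be a finite set of integer points symmetric across the origin, with an antisymmetric colouring. If the colouring is not linear, then some finite list of non-white points of $Y$, with repetitions allowed and at least one term black, has sum $\vo$.
\end{lemma}

\begin{proof}
Consider the inequalities $f(\vu) \ge 1$ for black $\vu$ and $f(\vu) \ge 0$ for grey $\vu$. By antisymmetry, a solution would make the colouring linear. So there is none. Apply Farkas's lemma over the rationals and clear the denominators.
\end{proof}

We write our grids as $S = [0; a_1] \times \cdots \times [0; a_d]$, with all $a_i \ge 1$, and we measure offsets relative to the grid:
\[\|\vu\|_\infty = \max_i \frac{|u_i|}{a_i}, \qquad \|\vu\|_2 = \Bigl(\frac{1}{d} \sum_i \frac{u_i^2}{a_i^2}\Bigr)^{1/2}.\]
Then $D$ consists of the integer points with $\|\vu\|_\infty \le 1$, and $\|\vu\|_2 \le \|\vu\|_\infty \le \sqrt{d}\,\|\vu\|_2$. If $n$ is the longest side, then $|D| \le (2n)^d \le n^{2d}$.

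An arrangement of $N$ hyperplanes in $\R^d$ has at most $\sum_{i \le d} \binom{N}{i} \le (N + 1)^d$ regions. Hence each subset of $D$ has at most $|D|^d$ strict linear colourings. This gives the bound on the number of weighted orders quoted in Section \ref{intro}.

\section{Dilations I} \label{dili}

In this section we prove the upper bounds in Theorems \ref{dil} and \ref{conv}, as well as Theorem \ref{desc}.

The list in Lemma \ref{cancel} may be very long. We would like to add it up by the addition rule, and for that the intermediate sums must stay small. The Steinitz lemma arranges this with a loss of order $d$. But we are free to bracket the sum however we like, and this lets us use discrepancy theory instead. Jansen and Rohwedder \cite{JR} use the same kind of recursive splitting to solve integer programs.

Let $K \subseteq \R^d$ be a convex body symmetric across the origin. Call $K$ \emph{$\beta$-balanced} if every finite list of points in $K$ can be given signs so that the signed sum lies in $\beta K$. We need two known facts.

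First, the cube $[-1, 1]^d$ is $12\sqrt{d}$-balanced, and hence so is every box centred at the origin. This is Spencer's theorem \cite{Sp}, extended to lists of any length as in \cite{LSV}. (See also \cite[Section 2]{JR}, where signed sums are normalised by a factor of $1/2$.)

Second, every $K$ is $d$-balanced; compare \cite{BG}. Indeed, given $\vu_1$, $\ldots$, $\vu_N$ in $K$, take a vertex of the polytope $\{(t_1, \ldots, t_N) \in [-1, 1]^N \mid \sum t_i\vu_i = \vo\}$. All but at most $d$ of its coordinates are $\pm 1$, and each of the others can be moved to $\pm 1$ by a change of at most $1$.

\begin{lemma} \label{split}
Suppose that $K$ is $\beta$-balanced, and let $R = \beta + 2$. Then every consistent colouring of $RK \cap \Z^d$ is linear on $K \cap \Z^d$.
\end{lemma}

\begin{proof}
Let $\vu_1$, $\ldots$, $\vu_N$ be non-white integer points of $K$ whose sum $\vs$ lies in $RK$. We claim that $\vs$ is not white, and that it is black if some $\vu_i$ is. Since the origin is grey, the result will then follow from Lemma \ref{cancel}.

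The claim is clear when $N = 1$, and we use induction on $N$. For $N \ge 2$, give signs to $\vu_3$, $\ldots$, $\vu_N$ so that their signed sum lies in $\beta K$. Give a plus to $\vu_1$ and a minus to $\vu_2$. Let $\vs'$ be the sum of the terms which received a plus, and $\vs''$ the sum of the others. Both $\vs' + \vs''$ and $\vs' - \vs''$ lie in $RK$. By convexity and symmetry, so do $\vs'$ and $\vs''$. The two sublists are nonempty and shorter than the original, and so the claim holds for each of them. One application of the addition rule gives the claim for $\vs$.
\end{proof}

For the rest of the paper, let $m_0 = \lceil 12\sqrt{d} + 2 \rceil \le 15\sqrt{d}$. When $S$ is a grid, the \emph{core} of $D$ is the set of its points with $\|\vu\|_\infty \le 1/m_0$.

\begin{lemma} \label{core}
For a grid, every consistent colouring of $D$ is linear on the core.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} to the box $K = \{\vu \in \R^d \mid \|\vu\|_\infty \le 1/m_0\}$.
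\end{proof}

For the grid $S_{m_0}$, the core is precisely $S - S$. So $\mu(S) \le m_0$, which is the upper bound in Theorem \ref{dil}.

For Theorem \ref{desc}, let $b_i = \lfloor a_i/m_0 \rfloor$. Since $2a_i + 1 \le 2m_0(b_i + 1)$, we can cut $[-a_i; a_i]$ into at most $2m_0$ intervals with at most $b_i + 1$ points each. Their products partition $D$ into at most $(2m_0)^d$ boxes, and the difference of two points in the same box lies in the core. Given a translation order, take the function $f$ from Lemma \ref{core}. Suppose that $\vu$ and $\vv$ lie in the same box, with $\vv$ black and $\vu$ not black. Then $\vv - \vu$ is black by the addition rule, and so $f(\vv) > f(\vu)$. Thus some threshold separates the black points of each box from its other points. This proves Theorem \ref{desc}.

For a general convex set Lemma \ref{colour} is not available, and we must check the addition rule directly. Let $S = P \cap \Z^d$, $K = P - P$, $R = d + 2$, and $m = 2R + d = 3d + 4$.

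\begin{lemma} \label{fit}
For any integer points $\vu$ and $\vv$ in $RK$, there is an $\va$ such that $\va$, $\va + \vu$, $\va + \vu + \vv$ all lie in $S_m$.
\end{lemma}

\begin{proof}
Write $\vu = R(\vp_1 - \vp_2)$ and $\vv = R(\vp_3 - \vp_4)$ with all $\vp_i \in P$, and let $\vb = R(\vp_2 + \vp_4)$. Then $\vb$, $\vb + \vu$, $\vb + \vu + \vv$ lie in $2RP$. The polytope $P$ contains the origin and $d$ linearly independent integer points, and so $dP$ contains the parallelotope which they span. Hence there is some $\vc \in dP$ such that $\va = \vb + \vc$ is an integer point. This $\va$ works.
\end{proof}

By Lemma \ref{fit}, a translation order on $S_m$ induces a consistent colouring of $RK \cap \Z^d$. By Lemma \ref{split}, this colouring is linear on $K \cap \Z^d$, which contains $S - S$. The upper bound in Theorem~\ref{conv} follows.

\section{Dilations II} \label{dilii}

Next come the matching lower bounds, and then Theorem \ref{die}. Both bounds use several short offsets whose only linear relation is that they sum to zero. We choose them so that this relation cannot be detected inside of the dilated set.

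Write $\overline{\vx}$ for the mean of the coordinates of $\vx \in \R^r$.

\begin{lemma} \label{hide}
Let $S \subseteq S'$ be finite subsets of $\Z^d$, let $r \ge 4$, and let $U : \R^r \to \R^d$ be a linear map whose kernel consists of the constant vectors. Suppose that:

(i) All of $U\ve_1$, $\ldots$, $U\ve_r$ lie in $S - S$.

(ii) Every point of $S' - S'$ in the image of $U$ equals $U\vx$ for some $\vx \in \Z^r$ with $|\overline{\vx}| < 1/3$.

Then some translation order on $S'$ is unweighted on $S$.
\end{lemma}

\begin{proof}
Let $V$ be the image of $U$. For $\vu \in V \cap (S' - S')$, the vector $\vx$ in (ii) is unique, because two choices would differ by a constant integer vector. Put $\varphi(\vu) = \overline{\vx}$. This function is odd. If it is defined at $\vu$, $\vv$, and $\vu + \vv$, then $\varphi(\vu) + \varphi(\vv) - \varphi(\vu + \vv)$ is the mean of a constant integer vector. Its absolute value is less than $1$, and so it is zero.

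The space $V$ is spanned by integer points. Combining its rational defining equations with coefficients linearly independent over $\mathbb{Q}$, we get a linear function $f$ whose integer zeros are exactly the integer points of $V$. Let also $g$ be a linear function injective on $\Z^d$.

For distinct $\va$ and $\vb$ in $S'$, declare $\va \prec \vb$ when the first nonzero number among $f(\vb - \va)$, $\varphi(\vb - \va)$, $g(\vb - \va)$ is positive. We consult $\varphi$ only when $f$ vanishes, and then it is defined. Since all three functions are odd and additive wherever they are defined, this is a translation order.

For each $i$, we have $f(U\ve_i) = 0$ and $\varphi(U\ve_i) = 1/r$. So the offsets $U\ve_i$ of $S$ are all black. Their sum is $\vo$, and no linear function can be positive on all of them.
\end{proof}

Suppose first that $S$ is a grid. We use Hadamard matrices, which are also the standard examples for the sharpness of Spencer's theorem. Let $1 \le m \le \sqrt{d}/6$, so that $d \ge 36$, and let $r$ be the power of two with $d/4 < r \le d/2$. Take a Hadamard matrix of order $r$ with one row all ones, and let $\vh_1$, $\ldots$, $\vh_{r - 1}$ be its other rows. Define
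\[U\vx = \bigl(a_1(\vh_1 \cdot \vx), \ldots, a_{r - 1}(\vh_{r - 1} \cdot \vx),\ x_1 - x_r, \ldots, x_{r - 1} - x_r,\ 0, \ldots, 0\bigr).\]
The kernel is as required, and (i) holds.

For (ii), suppose that $U\vx \in S_m - S_m$. The differences $x_i - x_r$ are integers. So, after adding a constant vector, we may take $\vx \in \Z^r$ with $|\overline{\vx}| \le 1/2$. Then no integer is closer to $\overline{\vx}$ than $0$ is. We also have $|\vh_j \cdot \vx| \le m$ for all $j$. By orthogonality,
\[r\,\overline{\vx}^{\,2} \le \sum_{i = 1}^{r} (x_i - \overline{\vx})^2 = \frac{1}{r} \sum_{j = 1}^{r - 1} (\vh_j \cdot \vx)^2 < m^2 \le \frac{d}{36} < \frac{r}{9}.\]
So Lemma \ref{hide} applies with $S' = S_m$. Therefore $\mu(S) > \sqrt{d}/6$, and Theorem \ref{dil} is proved.

Suppose now that $S$ is the discrete simplex of Theorem \ref{conv}. By decreasing $c$, we may assume that $d$ is large. There is an absolute constant $h > 0$ such that, for all large $r$, some $4$-regular graph on $r$ vertices has at least $h|X|$ edges leaving each vertex set $X$ with $|X| \le r/2$; see \cite{Bo}. Take such a graph with $r = \lfloor d/4 \rfloor$. It is connected, and we orient its $2r$ edges along an Euler tour. Let $\nabla\vx \in \R^{2r}$ list the differences $x_j - x_i$ over the oriented edges $ij$. With $b = \lfloor k/2 \rfloor \ge k/3$, define
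\[U\vx = \bigl(\nabla\vx,\ (b - 1)\nabla\vx,\ 0, \ldots, 0\bigr).\]
Once again the kernel is as required. The positive coordinates of $U\ve_i$ sum to $2b \le k$ and the negative ones to $-2b$, which gives (i).

For (ii), suppose that $U\vx \in S_m - S_m$. Shift $\vx$ so that one of its median coordinates is $0$. Since $\nabla\vx$ is an integer vector, so is $\vx$. The absolute values of the coordinates of $U\vx$ sum to at most $2mk$. Applying the expansion property to the sets $\{i \mid x_i \ge t\}$ and $\{i \mid x_i \le -t\}$, and summing over the positive integers $t$, we get
\[h \sum_i |x_i| \le \sum_{\text{edges } ij} |x_j - x_i| \le \frac{2mk}{b} \le 6m.\]
So $|\overline{\vx}| < 1/3$ whenever $m < hr/18$. Thus $\mu(S) \ge hr/18$, which finishes the proof of Theorem~\ref{conv}.

It remains to deduce Theorem \ref{die}. The \emph{profile} of a set $X \subseteq \Omega \times [m]$ is the point of $[0; m]^d$ which counts the elements of $X$ above each atom of $\Omega$.

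Suppose that $\preceq$ admits an $m$-sided die, with $m \ge 15\sqrt{d}$. In the order on $\Omega \times [m]$, exchanging one atom of a set for another above the same $\omega$ produces a set tied with the original. So sets of equal profile are tied, and we obtain a total preorder on $[0; m]^d$. Any two profiles $\va$ and $\vb$ belong to two sets which are nested above each $\omega$. Deleting their intersection preserves their comparison, and it leaves two sets whose profiles depend only on $\vb - \va$. Hence our preorder is a weak translation order.

For $A, B \subseteq \Omega$, let $\vu$ be the indicator vector of $B$ minus that of $A$. The comparison between $A$ and $B$ is given by the colour of $m\vu$, which is the colour of $\vu$. Since $m \ge m_0$, the point $\vu$ is in the core. By Lemma \ref{core}, there is a linear function $f$ with $A \preceq B \Leftrightarrow f(\vu) \ge 0$ for all $A$ and $B$. The axioms make its coefficients nonnegative with a positive sum, and so it scales to the desired probability measure. Conversely, a representable order admits every die, by means of the product measure.

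Finally, let $m \le \sqrt{d}/6$. By Theorem \ref{dil}, some translation order on $[0; m]^d$ has a colouring which is not linear on $\{-1, 0, 1\}^d$. Reflecting some of the coordinates, we can make all $\ve_i$ black. Now rank the subsets of $\Omega \times [m]$ by their profiles. This is a comparative probability order, and the order it induces on the sets $A \times [m]$ is not representable. Theorem \ref{die} follows.

\section{Counting I} \label{ci}

We begin the proof of Theorem \ref{count} with its lower bound. The plan is to find a linear function with many ties, all of which can be broken independently. The ties will come from the carries in a mixed-radix addition. Binary weights with one additional weight are used in a similar way by Chevyrev, Searles, and Slinko \cite{CSS}.

Let $k = d - 2$. Name the sides $n_1$, $\ldots$, $n_d$ so that $n_d = n$, and write the points of $S$ as $(\vx, y, z)$ with $\vx \in \Z^k$. Put $q_1 = 1$, $q_{i + 1} = n_iq_i$ for $1 \le i \le k$, and $Q = q_{k + 1}$. Then $g(\vx) = q_1x_1 + \cdots + q_kx_k$ maps the possible values of $\vx$ bijectively onto $[0; Q - 1]$. Let
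\[W = Q - (q_1 + \cdots + q_k).\]
Since $\sum_{i \le k} (n_i - 1)q_i = Q - 1$ and all $n_i \ge 3$, we have $W > Q/2$.

Call $\vu \in \Z^k$ a \emph{tie} if $g(\vu) = W$ and $|u_i| \le n_i - 1$ for all $i$.

\begin{lemma} \label{ties}
There are at least $2^{d - 3}$ ties.
\end{lemma}

\begin{proof}
Set $c_1 = 1$ and $c_{k + 1} = 0$, and choose $c_2, \ldots, c_k \in \{0, 1\}$ freely. Let $u_i = n_i - 2 + c_i - n_ic_{i + 1}$. Each $u_i$ is one of $-2$, $-1$, $n_i - 2$, $n_i - 1$, and so it is in range. The terms with $c$'s in $g(\vu)$ telescope, leaving $g(\vu) = \sum (n_i - 2)q_i + 1 = W$. Since $\vu$ determines the $c$'s one after another, we get $2^{k - 1}$ distinct ties.
\end{proof}

Consider the function $F(\vx, y, z) = g(\vx) - Wy$. A \emph{column} of $S$ is a set of $n$ points which differ only in $z$. On a level set of $F$ in $S$, the value of $y$ determines $\vx$. Moreover, two values of $y$ on the same level set cannot differ by $2$ or more, as $2W > Q$. So each nonempty level set is either a single column or a pair of columns. In the latter case, the columns stand above $(\vx, y)$ and $(\vx + \vu, y + 1)$ for some tie $\vu$.

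For each tie $\vu$, choose an integer $t(\vu) \in [-n; n - 1]$. Sort $S$ first by $F$. Sort each level set with one column by $z$. In a level set with two columns, use the key $z$ on the first column and the key $z + t(\vu) + 1/2$ on the second one.

The result is a total order, and every comparison in it is determined by the offset. If $F$ does not vanish on the offset, its sign decides. Otherwise the offset is, up to sign, either $(\vo, 0, w)$ or $(\vu, 1, w)$ with $\vu$ a tie. Then the sign of $w$, or respectively of $w + t(\vu) + 1/2$, decides.

Exactly $n + t(\vu)$ offsets of the form $(\vu, 1, w)$ are black. So different choices of the $t$'s give different orders, and $T(S) \ge (2n)^{2^{d - 3}}$ by Lemma \ref{ties}.

\section{Counting II} \label{cii}

For the upper bound, let $S$ be any grid with longest side $n$. In this section and the next, a \emph{full colouring} is a strict consistent colouring of $D$. By Lemma \ref{colour}, there are $T(S)$ of them.

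We uncover a full colouring gradually, from the core outwards, along the ellipsoids
\[D(\rho) = \{\vu \in D \mid \|\vu\|_2 \le \rho\}.\]
Notice that $D(1) = D$, while $D(\rho)$ lies within the core when $\rho \le 1/(m_0\sqrt{d})$. For $\sigma < \rho$, consider a family of full colourings which all agree on $D(\sigma)$. Let $N(\sigma, \rho)$ be the greatest number of distinct restrictions to $D(\rho)$ that such a family can have.

About $\log d$ shells separate the core from the boundary. We show here that the inner ones carry very little information. In Section \ref{ciii}, we show that each of the boundedly many outer ones carries $O(2^d \log n)$ bits.

\begin{lemma} \label{inner}
If $0 < \rho \le 1/6400$, then $\log N(\rho/2, \rho) = O(2^{d/2} d \log n)$.
\end{lemma}

\begin{proof}
Fix a family of full colourings which agree on $D(\rho/2)$. A set of nonzero points of $D(\rho)$ is \emph{shattered} if the family realises every black-and-white pattern on it. By the Sauer--Shelah lemma \cite{Sa}, if no shattered set has more than $V$ points, then the number of restrictions to $D(\rho)$ is at most $\sum_{i \le V} \binom{|D| - 1}{i} \le |D|^V$. So it suffices to rule out a shattered set with more than $32 \cdot 2^{d/2}$ points. Suppose that there is one.

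Label each $\vu \in D(\rho)$ with the integer vector $\vz$ obtained by rounding the numbers $64u_i/a_i$ towards zero. Two points $\vu$ and $\vv$ with the same label satisfy $\|\vu - \vv\|_\infty \le 1/32$. By the Cauchy--Schwarz inequality, $\sum |z_i| \le 64d\rho \le d/100$. So the number of labels is at most
\[16^{d/100} \sum_{\vz \in \Z^d} 16^{-|z_1| - \cdots - |z_d|} = 16^{d/100} \Bigl(\frac{17}{15}\Bigr)^d \le 2^{d/4}.\]

Hence some $M > 32 \cdot 2^{d/4}$ points of the shattered set share a label. They have $\binom{M}{32} \ge (M/32)^{32} > 128^d$ subsets of size $32$. Two of these subsets have sums congruent modulo $128$. After discarding their common elements, we are left with distinct points $\vu_1$, $\ldots$, $\vu_j$, $\vv_1$, $\ldots$, $\vv_j$, where $1 \le j \le 32$, and an integer point $\vx$ such that
\[(\vu_1 - \vv_1) + (\vu_2 - \vv_2) + \cdots + (\vu_j - \vv_j) = 128\vx.\]
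Every bracket has $\infty$-norm at most $1/32$, and so all partial sums of the brackets lie in $D$. In particular, $128\vx$ and $\vx$ lie in $D$. Also $\|\vx\|_2 \le 64\rho/128$, so that $\vx \in D(\rho/2)$.

Some member of our family makes all $\vu_i$ black and all $\vv_i$ white. In it, the brackets are black, hence so are their partial sums, and hence so is $\vx$. Another member makes all $\vu_i$ white and all $\vv_i$ black, and in it $\vx$ is white. But the two must agree on $D(\rho/2)$, a contradiction.
\end{proof}

\section{Counting III} \label{ciii}

In the outer shells there is no room for long sums, and we work with midpoints instead. Points congruent modulo $2$ will form chains, and along each chain the colour will change only once. Locating these changes one chain at a time would cost $O(d \cdot 2^d \log n)$ bits. We save the factor of $d$ because a long chain has many midpoints, and their colours are decided together with the colours of the chain.

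For this we need a sumset inequality. It is due, with a slightly better exponent, to Bourgain, Dilworth, Ford, Konyagin, and Kutzarova \cite{BDFKK}. We include a short proof of the version we use. Let $\gamma = 1/(5\log_2 n)$ and $\tau = (1 + \gamma)/2$. Then $\tau \le 3/5$ and $n^{-\gamma} > 5/6$.

\begin{lemma} \label{sumset}
For all nonempty $A, B \subseteq [0; n - 1]^d$, we have $|A + B| \ge (|A||B|)^\tau$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from $d = 0$. Slice the two sets by their last coordinates into $A_0$, $\ldots$, $A_{n - 1}$ and $B_0$, $\ldots$, $B_{n - 1}$. Let $x_i = |A_i|/\max_l |A_l|$ and $y_j = |B_j|/\max_l |B_l|$. Put $p = \sum x_i$ and $q = \sum y_j$, and suppose by symmetry that $p \ge q$. The $k$-th slice of $A + B$ contains $A_i + B_j$ whenever $i + j = k$. By the induction hypothesis, it is therefore enough to show that
\[\Sigma = \sum_k \max_{i + j = k} (x_iy_j)^\tau \ge (pq)^\tau.\]

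Keeping only one $j$ with $y_j = 1$, we see that $\Sigma \ge \sum x_i^\tau \ge \max\{p,\ 1 + (p - 1)^\tau\}$. This settles the case $(pq)^\tau \le p$. It also settles the case $p \le 3/2$, where
\[1 + (p - 1)^\tau \ge 1 + (p - 1)^{3/5} \ge p^{6/5} \ge (pq)^\tau.\]
(The middle inequality compares a concave function with a convex one, and it holds at $p = 1$ and at $p = 3/2$.)

In the remaining case, $(pq)^\tau > 3/2$. For $0 < t \le 1$, the sets $I = \{i \mid x_i^{2\tau} \ge t\}$ and $J = \{j \mid y_j^{2\tau} \ge t\}$ are nonempty. So at least $|I + J| \ge |I| + |J| - 1$ terms of $\Sigma$ are $t$ or more. Integrating over $t$, and then using the power mean and AM--GM inequalities, we obtain
\[\Sigma \ge \sum x_i^{1 + \gamma} + \sum y_j^{1 + \gamma} - 1 \ge n^{-\gamma}(p^{1 + \gamma} + q^{1 + \gamma}) - 1 \ge \frac{5}{3}(pq)^\tau - 1 \ge (pq)^\tau. \qedhere\]
\end{proof}

Fix $0 < \rho \le 1$ and a family of full colourings which agree on $D(0.9\rho)$. One member of the family is chosen in secret. We will learn its restriction to $D(\rho)$ by asking for the colours of single points. (Counting through a short sequence of well-chosen questions is in the spirit of Kleitman and Winston \cite{KW}.)

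At any moment, the \emph{survivors} are the members of the family which match all answers so far. A point of $D(\rho)$ is \emph{undecided} if two survivors disagree on it. We write $E$ for the set of undecided points.

If $\vu, \vv \in D(\rho)$ are congruent modulo $2$, then their midpoint lies in $D(\rho)$ and $(\vv - \vu)/2$ lies in $D$. Write $\vu \lhd \vv$ when $(\vv - \vu)/2$ is black in all survivors. By the addition rule, this is a strict partial order on each congruence class.

\begin{lemma} \label{chain}
The set $E$ contains a chain of $\lhd$ with at least $|E|/2^{d + 1}$ points.
\end{lemma}

\begin{proof}
Any three points $\vu_1$, $\vu_2$, $\vu_3$ of $D(\rho)$ satisfy
\[\sum_{i < j} \|\vu_i - \vu_j\|_2^2 = 3\sum_i \|\vu_i\|_2^2 - \|\vu_1 + \vu_2 + \vu_3\|_2^2 \le 9\rho^2.\]
So two of them are at a distance of at most $\sqrt{3}\rho < 1.8\rho$. If the three points are distinct and congruent modulo $2$, then half the difference of these two is a nonzero point of $D(0.9\rho)$. All survivors agree on its colour, and so the two points are comparable.

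Thus no congruence class contains an antichain of size three. By Dilworth's theorem, each of the $2^d$ classes in $E$ is a union of two chains.
\end{proof}

\begin{lemma} \label{ask}
If $E$ is nonempty, then there is a question which removes at least $(|E|/2^{d + 2})^{1 + \gamma}$ points from $E$, whatever the answer.
\end{lemma}

\begin{proof}
Consider two undecided points $\vu \lhd \vv$. Let $\vy = (\vv - \vu)/2$, and let $\vx = \vu + \vy = \vv - \vy$ be their midpoint. The point $\vy$ is black in every survivor. So the addition rule gives, in every survivor,
\[\vu \text{ black} \Rightarrow \vx \text{ black} \Rightarrow \vv \text{ black}, \qquad \vv \text{ white} \Rightarrow \vx \text{ white} \Rightarrow \vu \text{ white}.\]
Some survivor makes $\vu$ black, and some survivor makes $\vv$ white. It follows that $\vx$ is undecided as well.

Take the chain from Lemma \ref{chain}, and ask for the colour of a median element $\vw$. If the answer is black, let $A$ consist of $\vw$ and the points of the chain above it. If the answer is white, let $A$ consist of $\vw$ and the points of the chain below it. Either way, $|A| \ge |E|/2^{d + 2}$.

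All points of $(A + A)/2$ were undecided before the question. By the implications above, all of them are decided after it. Since $A$ lies in one congruence class, a translate of $A/2$ is a subset of $[0; n - 1]^d$. So $|A + A| \ge |A|^{1 + \gamma}$ by Lemma \ref{sumset}.
\end{proof}

\begin{lemma} \label{outer}
For all $0 < \rho \le 1$, we have $\log N(0.9\rho, \rho) = O(2^d \log n)$.
\end{lemma}

\begin{proof}
Ask the questions of Lemma \ref{ask} until $E$ is empty. Let $L = 2^{d + 2}$. For each integer $j \ge 0$, a question asked while $2^jL \le |E| < 2^{j + 1}L$ removes at least $2^{j(1 + \gamma)}$ points. So there are at most $2L \cdot 2^{-j\gamma}$ such questions. At most $L$ further ones are asked once $|E| < L$. The total number of questions is thus at most
\[t = L + \frac{2L}{1 - 2^{-\gamma}} = O(2^d/\gamma) = O(2^d \log n).\]
Fix one such strategy. Each question has two possible answers, and the sequence of answers determines the restriction of the secret colouring to $D(\rho)$. So there are at most $2^t$ restrictions.
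\end{proof}

We can now finish the count. Set $\rho_0 = 1$. Let $\rho_{j + 1} = 0.9\rho_j$ as long as $\rho_j > 1/6400$, and let $\rho_{j + 1} = \rho_j/2$ afterwards. Stop at the first $\rho_s \le 1/(m_0\sqrt{d})$. There are $O(1)$ steps of the first kind and $O(\log 2d)$ steps of the second kind.

By Lemma \ref{core}, every full colouring is linear on $D(\rho_s)$. So there are at most $|D|^d$ possibilities for this innermost part, and
\[T(S) \le |D|^d \prod_{j < s} N(\rho_{j + 1}, \rho_j).\]
Lemmas \ref{inner} and \ref{outer} give
\[\log T(S) = O\bigl((d^2 + 2^{d/2} d \log 2d + 2^d) \log n\bigr) = O(2^d \log n).\]
This establishes Theorem \ref{count}.

\section{The Boolean Hypercube} \label{cube}

On the hypercube a second kind of chain becomes useful, and Theorem \ref{bool} comes from mixing the two kinds. The constant $\alpha$ arises through a similar tradeoff in the bound of Chevyrev, Searles, and Slinko \cite{CSS} on the number of flippable pairs in a single order.

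Fix a translation order on $\{0, 1\}^k$, with $k \ge 1$, and let $D = \{-1, 0, 1\}^k$. An extension of it to $\{0, 1\}^{k + 1}$ is determined by the set $X$ of all $\vu \in D$ for which $(\vu, 1)$ is black. In this section, a \emph{chain} is a subset of $D$ with a total order, depending only on the fixed order, such that every possible $X$ meets it in a final segment.

The points of $D$ with a prescribed set of zero coordinates form a chain. Indeed, they are congruent modulo $2$, and we place $\vu$ below $\vv$ when $\vy = (\vv - \vu)/2$ is black. If $(\vu, 1)$ is black, then adding $(\vy, 0)$ twice shows that $(\vv, 1)$ is black.

For each $\va \in \{0, 1\}^k$, the set $\{0, 1\}^k - \va$ is a chain, too. This time we place $\vu$ below $\vv$ when $\vv - \vu$ is black, and one addition suffices. Chains of both kinds have at most $2^k$ points.

The points with fewer than $\lambda k$ zero coordinates are covered by $\sum_{j < \lambda k} \binom{k}{j} \le 2^{H(\lambda)k} = \alpha^k$ chains of the first kind. A point with $j \ge \lambda k$ zero coordinates lies in $2^j$ chains of the second kind. So it lies in a uniformly random one with probability at least $\alpha^{-k}$. Choose $\lceil 2k\alpha^k \rceil$ chains of the second kind independently at random. The expected number of such points which they miss is at most $3^ke^{-2k} < 1$, and so some choice misses none.

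We have covered $D$ with $O(k\alpha^k)$ chains, each of which can meet $X$ in at most $2^k + 1$ ways. So the logarithm of the number of extensions is $O(k^2\alpha^k)$. Summing over $k < d$ proves Theorem~\ref{bool}.

\section{Further Work} \label{further}

For cubic grids of side $n$ in a fixed dimension, does $\log T(S)/\log n$ converge as $n$ tends to infinity? If so, is the limit asymptotic to a constant multiple of $2^d$? It would also be good to know the least dimension in which almost all translation orders on large cubic grids are unweighted. By \cite{B} and Theorem \ref{count}, it lies between $4$ and $10$.

For the hypercube, the right base remains unknown. The construction of Section \ref{ci} works with all sides equal to $2$ and with any $W$, since $y$ then takes only two values. The computation in \cite[Section 3]{CSS} supplies a $W$ whose number of ties grows like the Fibonacci numbers. So the exponential growth rate of $\log T(\{0, 1\}^d)$ lies between the golden ratio and $\alpha$.

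Although Theorem \ref{conv} holds for all convex sets, the polynomial bound of Theorem \ref{count} does not. The points $(i, 0, 0)$ and $(0, j, 1)$ with $0 \le i, j < n$ form a convex set in $\Z^3$. The offsets from the first segment to the second one are all distinct, and so each of the $\binom{2n}{n}$ ways to shuffle the two increasing segments is a translation order. For which convex $S$ is $T(S_m)$ bounded by a polynomial in $m$?

Finally, our upper bounds apply to all translation orders, but in each of our constructions on grids some hyperplane separates the two colours nonstrictly. Thus these examples are not strongly unweighted in the sense of \cite{B}. Can the orders of magnitude in Theorems \ref{count} and \ref{dil} also be attained by strongly unweighted orders?

\begin{thebibliography}{99}

\bibitem{BG} I. B\'ar\'any and V. S. Grinberg, On some combinatorial questions in finite-dimensional spaces, \emph{Linear Algebra and Its Applications} 41 (1981), 1--9.

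\bibitem{B} N. Beluhov, Translation orders on grids, arXiv:2608.05847, 2026.

\bibitem{Bo} B. Bollob\'as, The isoperimetric number of random regular graphs, \emph{European Journal of Combinatorics} 9 (1988), 241--244.

\bibitem{BDFKK} J. Bourgain, S. J. Dilworth, K. Ford, S. Konyagin, and D. Kutzarova, Explicit constructions of RIP matrices and related problems, \emph{Duke Mathematical Journal} 159 (2011), 145--185.

\bibitem{CSS} I. Chevyrev, D. Searles, and A. Slinko, On the number of facets of polytopes representing comparative probability orders, \emph{Order} 30 (2013); arXiv:1103.3938.

\bibitem{FG} T. Fine and J. Gill, The enumeration of comparative probability relations, \emph{Annals of Probability} 4 (1976), 667--673.

\bibitem{JR} K. Jansen and L. Rohwedder, On integer programming, discrepancy, and convolution, \emph{Mathematics of Operations Research} 48 (2023); arXiv:1803.04744.

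\bibitem{KF} M. Kaplan and T. L. Fine, Joint orders in comparative probability, \emph{Annals of Probability} 5 (1977), 161--179.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Mathematics} 41 (1982), 167--172.

\bibitem{KPS} C. H. Kraft, J. W. Pratt, and A. Seidenberg, Intuitive probability on finite sets, \emph{Annals of Mathematical Statistics} 30 (1959), 408--419.

\bibitem{LSV} L. Lov\'asz, J. Spencer, and K. Vesztergombi, Discrepancy of set-systems and matrices, \emph{European Journal of Combinatorics} 7 (1986), 151--160.

\bibitem{M} D. Maclagan, Boolean term orders and the root system $B_n$, \emph{Order} 15 (1999), 279--295.

\bibitem{R} L. Robbiano, Term orderings on the polynomial ring, in \emph{EUROCAL '85}, Lecture Notes in Computer Science 204, Springer, 1985, 513--517.

\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{Journal of Combinatorial Theory, Series A} 13 (1972), 145--147.

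\bibitem{SS} M. Sertel and A. Slinko, Ranking committees, income streams or multisets, \emph{Economic Theory} 30 (2007), 265--287.

\bibitem{Sl} A. Slinko, Additive representability of finite measurement structures, in \emph{The Mathematics of Preference, Choice and Order}, Springer, 2009, 113--133.

\bibitem{Sp} J. Spencer, Six standard deviations suffice, \emph{Transactions of the American Mathematical Society} 289 (1985), 679--706.

\end{thebibliography}

\end{document}
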